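\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFp}{HF^+}
\newcommand{\HFinf}{HF^\infty}
\newcommand{\HFKa}{\widehat{\mathrm{HFK}}}
\newcommand{\CFKinf}{\mathrm{CFK}^\infty}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\mCP}{\overline{\mathbb{CP}}{}^2}

\title[Trefoil and figure eight knot via the exact triangle]
{Surgeries on the trefoil and the figure eight knot\\ via the exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dehn surgery, characterizing slope, Heegaard Floer homology, exact triangle}

\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Ozsv\'ath and Szab\'o that every
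slope characterizes the trefoils and the figure eight knot. We reduce it to
Ghiggini's fiberedness criterion by means of the surgery exact triangle and
the Casson--Walker invariant. The rational surgery formula and the correction
terms are not used.
\end{abstract}

\maketitle

\section{Introduction}

Kronheimer, Mrowka, Ozsv\'ath and Szab\'o~\cite{KMOS} proved that, for each
rational number $r$, the unknot can be recognized from the oriented manifold
obtained by $r$-surgery. After Ghiggini~\cite{Ghiggini} showed that knot Floer
homology recognizes the fibered knots of genus one, Ozsv\'ath and
Szab\'o~\cite{Trefoil} extended this result to those knots. The purpose of this
note is to give a simpler proof of their two theorems. Throughout, $\cong$
between manifolds denotes orientation-preserving diffeomorphism.

\begin{theorem}[\cite{Trefoil}]
\label{thm:Trefoil}
Suppose that $S^3_r(K)\cong S^3_r(T)$, where $r\in\Q$, $K$ is a knot in $S^3$,
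and $T$ is either of the two trefoils. Then $K$ is isotopic to $T$.
\end{theorem}

\begin{theorem}[\cite{Trefoil}]
\label{thm:FigEight}
Suppose that $S^3_r(K)\cong S^3_r(S)$, where $r\in\Q$, $K$ is a knot in $S^3$,
and $S$ is the figure eight knot. Then $K$ is isotopic to $S$.
\end{theorem}

The proof in~\cite{Trefoil} rests on the rational surgery
formula~\cite{RatSurg}, which presents $\HFp(S^3_r(K))$, with its $\Q$-grading,
as the homology of an infinite mapping cone. The cone is computed for the three
model knots, and its reduced homology and correction terms are estimated for a
general knot. Such calculations have since been put into closed
form~\cite{NiWu,NiZhang,Gainullin} and carried further~\cite{BS52}, but they
still start from the same formula.

We extract just one number from the Floer homology of a rational homology
sphere $Y$, namely the dimension $\odd(Y)$ of the odd part of $\HFp(Y)$. There
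is a knot invariant $N(K)$, read off from the knot Floer complex, which by
Ghiggini's theorem equals one exactly for the three model knots. We show that
for coprime $p,q>0$,
\begin{equation}
\label{eq:Main}
N(K)=\frac12\,\Delta_K''(1)+\frac2q\,\odd(S^3_{p/q}(K)).
\end{equation}
The slope and the surgered manifold determine both terms on the right, the
first through the Casson--Walker invariant. So a knot which shares a positive
surgery with a model knot is itself a model knot.

For large integral slopes, Equation~\eqref{eq:Main} is an Euler characteristic
count. To reach all other slopes, we observe that one map in the exact triangle
vanishes, and that by the blow-up formula this vanishing passes from each
triangle to the next. This observation, Lemma~\ref{lem:Triad}, takes the place
of both the rational surgery formula and the analysis of its mapping cone. We
need neither $\Q$-gradings, nor correction terms, nor the filtered complexes of
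the model knots. As in~\cite{Trefoil}, we do rely on the fact that knot Floer
homology detects the genus, and on Ghiggini's theorem.

Several of the ideas have precedents. The relation~\eqref{eq:BlowUp} among
surgery cobordisms appears in the proof of the exact triangle in~\cite{KMOS}.
Induction over rational slopes by exact triangles is used there too, and Baldwin
and Sivek~\cite{BSConc} use it to obtain a dimension formula in instanton
homology. The parity of $\HFp$ is compared with the Alexander polynomial and
Casson's invariant in~\cite{Seifert}, and the Casson--Walker invariant is
applied to characterizing slopes in, for example,~\cite{BS52}.
Equation~\eqref{eq:Main} could also be deduced from the mapping cone; indeed, by
Rustamov's formula~\cite{Rustamov}, $qN(K)$ is the quantity estimated
in~\cite[Section~3]{Trefoil}. Our contribution is the shorter route.

Section~\ref{sec:Background} states the standard results that we need, and
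Section~\ref{sec:Proof} contains the proof.

\section{Background}
\label{sec:Background}

All Floer groups have coefficients in $\F=\Z/2\Z$. We count $S^3$ as a lens
space.

\subsection{Heegaard Floer homology}

Let $Y$ be an oriented rational homology sphere. The $\F[U]$-module $\HFp(Y)$,
summed over all $\SpinC$ structures, has a canonical $\Z/2\Z$-grading in which
the image of $\HFinf(Y)$ is even~\cite{HolDiskTwo}. The even part of $\HFp(Y)$
is infinite-dimensional. The odd part has finite dimension, which we denote by
$\odd(Y)$. If $Y$ is a lens space, then $\HFinf(Y)\to\HFp(Y)$ is onto, so
$\odd(Y)=0$ and $U$ acts surjectively on $\HFp(Y)$.

A cobordism $W$ with a $\SpinC$ structure $\spinc$ induces a map $F_{W,\spinc}$
on $\HFp$. Call $W$ \emph{null} if $F_{W,\spinc}=0$ for every $\spinc$. We use
three properties of these maps, from
\cite[Theorems 3.4 and 3.7, and Lemma 8.2]{HolDiskFour}.

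\begin{enumerate}
\item[(F1)] If $W$ is the union of $W_1$ and $W_2$ along a rational homology
sphere, then
$F_{W,\spinc}=F_{W_2,\spinc|W_2}\circ F_{W_1,\spinc|W_1}$.
Hence $W$ is null if either piece is.

\item[(F2)] Extend $\spinc$ over $W\#\mCP$ so that its first Chern class is
$\pm1$ on the exceptional sphere. Then the induced map is again $F_{W,\spinc}$.
Hence $W$ is null if $W\#\mCP$ is.

\item[(F3)] If $b_2^+(W)>0$, then $F_{W,\spinc}$ vanishes on the image of
$\HFinf$. Hence such a $W$ is null if its incoming end is a lens space.
\end{enumerate}

\subsection{The exact triangle}

Fix a knot in a closed oriented three-manifold, and let $Y_a$ be the filling of
its exterior along the slope $a$. A slope $b$ meeting $a$ once is a framing of
the core of the filling torus in $Y_a$. Attaching a two-handle to the core with
this framing gives a cobordism $W_{a,b}$ from $Y_a$ to $Y_b$. The cobordism
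$W_{b,a}$ is the same four-manifold with the opposite orientation.

We call $(a,b,c)$ a \emph{triad} if $b$ and $c$ are framings of this core and
$c$ exceeds $b$ by one twist. A cyclic permutation of a triad is a triad. In
meridian--longitude coordinates, $(\infty,n,n+1)$ is a triad for every integer
$n$. Applying $SL_2(\Z)$ to the triad $(0,1,\infty)$, we see that so is
\begin{equation}
\label{eq:Farey}
\left(\frac pq,\ \frac{p+p'}{q+q'},\ \frac{p'}{q'}\right)
\qquad\text{whenever } p'q-pq'=1.
\end{equation}

For any triad, $W_{a,b}\cup W_{b,c}$ consists of a handle on the core with
framing $b$ and a handle on its meridian with framing $-1$. Blowing down the
meridian raises the first framing by one, so
\begin{equation}
\label{eq:BlowUp}
W_{a,b}\cup W_{b,c}\cong W_{a,c}\#\mCP .
\end{equation}

\begin{theorem}[{\cite[Theorem 9.12]{HolDiskTwo}, \cite[Section 4]{Branched}}]
\label{thm:Triangle}
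For a triad $(a,b,c)$ whose fillings are rational homology spheres, there is an
exact sequence
$$\cdots\longrightarrow\HFp(Y_a)\longrightarrow\HFp(Y_b)\longrightarrow
\HFp(Y_c)\longrightarrow\HFp(Y_a)\longrightarrow\cdots$$
whose maps are the sums $\sum_\spinc F_{W,\spinc}$ for $W=W_{a,b}$, $W_{b,c}$
and $W_{c,a}$.
\end{theorem}

Each of the three maps is \emph{homogeneous}: it either preserves or reverses
the $\Z/2\Z$-grading. (Up to an overall shift, the parity of a generator is its
sign as an intersection point of the Heegaard tori, and the signs at the corners
of a triangle determine the parity of its Maslov index.)

\subsection{Knot Floer homology and large surgeries}

Let $C=\CFKinf(S^3,K)$ be the complex of~\cite{Knots,Rasmussen}. It is graded,
finitely generated over $\F[U,U^{-1}]$, and filtered by pairs
$(i,j)\in\Z\oplus\Z$, with $U$ lowering both $i$ and $j$ by one. We write
$C\{X\}$ for the subquotient spanned by the generators in a region $X$. The
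homology of $C\{(i,j)\}$ is $\HFKa(K,j-i)$, up to an even shift in grading. The
Euler characteristic of $\HFKa(K,k)$ is the coefficient $a_k$ of the Alexander
polynomial
$$\Delta_K(t)=a_0+\sum_{k>0}a_k(t^k+t^{-k}),\qquad \Delta_K(1)=1.$$
The quotient complex $B^+=C\{i\geq0\}$ has homology $\HFp(S^3)$. Put
$A_s^+=C\{i\geq0\text{ or }j\geq s\}$. Combined with the conjugation symmetry
$s\leftrightarrow-s$, the large surgery theorem reads as follows.

\begin{theorem}[{\cite[Theorem 4.4]{Knots}, \cite{Rasmussen}}]
\label{thm:Large}
For every sufficiently large odd integer $n$, there is an isomorphism
$$\bigoplus_{|s|<n/2}H_*(A^+_{|s|})\longrightarrow\HFp(S^3_n(K))$$
which is homogeneous on each summand.
\end{theorem}

\subsection{Genus and fiberedness}

The fibered knots of genus one in $S^3$ are the right-handed trefoil $T_r$, the
left-handed trefoil $T_\ell$, and the figure eight knot $S$. We call them the
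\emph{model knots}.

\begin{theorem}[{\cite[Theorem 1.2]{GenusBounds}, \cite[Theorem 1.4]{Ghiggini}}]
\label{thm:Detect}
If $K\subset S^3$ has genus $g$, then $\HFKa(K,g)\neq0$, and $\HFKa(K,k)=0$ for
$k>g$. If $g=1$, then $\dim\HFKa(K,1)=1$ if and only if $K$ is a model knot.
\end{theorem}

These statements hold over any field; see also~\cite{Juhasz}.

\subsection{The Casson--Walker invariant}

The Casson--Walker invariant $\lambda$ is an invariant of oriented rational
homology spheres. In Casson's normalization it
satisfies~\cite{BoyerLines,Walker}
\begin{equation}
\label{eq:Casson}
\lambda(S^3_{p/q}(K))=\lambda(S^3_{p/q}(O))+\frac{q}{2p}\,\Delta_K''(1)
\end{equation}
for $p\neq0$, where $O$ is the unknot.

\section{Proof of Theorems~\ref{thm:Trefoil} and~\ref{thm:FigEight}}
\label{sec:Proof}

We first determine how $\odd(S^3_r(K))$ depends on the slope.

\begin{lemma}
\label{lem:Triad}
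Let $(a,b,c)$ be a triad whose fillings are rational homology spheres. If
$W_{c,a}$ is null, then $W_{b,a}$ and $W_{c,b}$ are null, and
$$\odd(Y_b)=\odd(Y_a)+\odd(Y_c).$$
\end{lemma}

\begin{proof}
Applying~\eqref{eq:BlowUp} to the triads $(b,c,a)$ and $(c,a,b)$ gives
$$W_{b,a}\#\mCP\cong W_{b,c}\cup W_{c,a},\qquad
W_{c,b}\#\mCP\cong W_{c,a}\cup W_{a,b}.$$
Both unions contain $W_{c,a}$, so the first claim follows from (F1) and (F2).

Since $W_{c,a}$ is null, the exact triangle reduces to
$$0\longrightarrow\HFp(Y_a)\longrightarrow\HFp(Y_b)\longrightarrow
\HFp(Y_c)\longrightarrow0.$$
The even parts of these groups are infinite-dimensional and the odd parts are
finite-dimensional, so neither an injection nor a surjection between them can
reverse parity. Both maps therefore preserve parity, and the odd parts form a
short exact sequence.
\end{proof}

\begin{prop}
\label{prop:Linear}
For every knot $K\subset S^3$ and all coprime $p,q>0$,
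$$\odd(S^3_{p/q}(K))=q\cdot\odd(S^3_1(K)).$$
\end{prop}

\begin{proof}
Consider intervals $[a,c]\subset[1,\infty]$ with $a=p/q$, $c=p'/q'$ and
$p'q-pq'=1$, where $\infty=1/0$. Call such an interval \emph{good} if $W_{c,a}$
is null and the formula holds at both endpoints. The interval $[1,\infty]$ is
good: we have $\odd(S^3)=0$, and $W_{\infty,1}$ is the trace of $+1$ surgery,
which is null by (F3). Suppose that $[a,c]$ is good, and let $b=(p+p')/(q+q')$.
Then $(a,b,c)$ is a triad by~\eqref{eq:Farey}, and Lemma~\ref{lem:Triad} shows
that $[a,b]$ and $[b,c]$ are good. Repeated subdivision of this kind produces
every rational number greater than one. This proves the formula for $p/q\geq1$.

It now suffices to show that $\odd(S^3_{r+1}(K))=\odd(S^3_r(K))$ for $r>0$.
Regard a meridian $\mu$ of $K$ as a knot in $S^3_r(K)$, with its slopes labelled
as in $S^3$, and take the triad $(\infty,-1,0)$ on $\mu$. The first two fillings
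are $S^3_r(K)$ and $S^3_{r+1}(K)$. The third is a lens space $L$ of order $q$,
because $0$-surgery on $\mu$ turns $K\subset S^3$ into
$S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$. The $0$-framing of $\mu$ has
self-linking number $-1/r$ in $S^3_r(K)$. Thus $W_{\infty,0}$ is negative
definite, and so $b_2^+(W_{0,\infty})=1$. By (F3), $W_{0,\infty}$ is null. As
$\odd(L)=0$, Lemma~\ref{lem:Triad} gives the desired equality.
\end{proof}

For $s\geq0$, let $Q_s=C\{i<0,\ j\geq s\}$ be the kernel of the projection
$A^+_s\to B^+$. This is a finite-dimensional complex, on which $U$ is nilpotent.
Define
$$G(K)=\bigoplus_{s\in\Z}H_*(Q_{|s|}),\qquad N(K)=\dim G(K).$$
For a knot of genus $g$, the complex $Q_{g-1}$ is the one used
in~\cite[Lemma~3.3]{Trefoil}. Here we use all the $Q_s$ at once.

\begin{lemma}
\label{lem:N}
The number $N(K)$ is finite, and $N(K)=1$ if and only if $K$ is a model knot.
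\end{lemma}

\begin{proof}
Let $g$ be the genus of $K$. The complex $Q_s$ has a finite filtration whose
quotients have homology $\HFKa(K,j-i)$, for $i<0$ and $j\geq s$. Here
$j-i\geq s+1$, with equality only at $(i,j)=(-1,s)$. By
Theorem~\ref{thm:Detect}, $Q_s$ is acyclic for $s\geq g$, and
$H_*(Q_{g-1})\cong\HFKa(K,g)\neq0$ when $g\geq1$. Hence $N(K)$ is finite. It is
zero if $g=0$, and it is $\dim\HFKa(K,1)$ if $g=1$. If $g\geq2$, the two summands
$s=\pm(g-1)$ give $N(K)\geq2$. Now apply the second part of
Theorem~\ref{thm:Detect}.
\end{proof}

\begin{prop}
\label{prop:Formula}
Equation~\eqref{eq:Main} holds for every knot $K\subset S^3$ and all coprime
$p,q>0$.
\end{prop}

\begin{proof}
We have $N(K)=\chi(G(K))+2\dim G_{\odd}(K)$, and we compute the two terms in
turn.

The region defining $Q_s$ contains $\max(k-s,0)$ points with $j-i=k$. Therefore
$$\chi(G(K))=\sum_{k>0}a_k\sum_{|s|<k}(k-|s|)=\sum_{k>0}k^2a_k
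=\frac12\,\Delta_K''(1).$$

The connecting map $H_*(B^+)\to H_*(Q_s)$ commutes with $U$, which is surjective
on the source and nilpotent on the target. So this map is zero, and
$$0\longrightarrow H_*(Q_s)\longrightarrow H_*(A_s^+)\longrightarrow
\HFp(S^3)\longrightarrow0$$
is exact. Thus $H_*(A^+_s)$ has the same odd part as $H_*(Q_s)$, and its even
part is infinite-dimensional. The latter fact forces the isomorphism of
Theorem~\ref{thm:Large} to preserve parity on each summand. Taking $n$ large and
odd, and using Proposition~\ref{prop:Linear} twice, we find that
\[
\dim G_{\odd}(K)=\odd(S^3_n(K))=\odd(S^3_1(K))=\frac1q\,\odd(S^3_{p/q}(K)).
\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:Trefoil} and~\ref{thm:FigEight}]
Suppose that $S^3_r(K)\cong S^3_r(K_0)$, where $K_0$ is a model knot. Mirroring
both knots changes the sign of $r$ and preserves the set of model knots, so we
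may take $r\geq0$.

Let $r=p/q>0$. Equation~\eqref{eq:Casson} gives
$\Delta_K''(1)=\Delta_{K_0}''(1)$, and then Equation~\eqref{eq:Main} gives
$N(K)=N(K_0)$. By Lemma~\ref{lem:N}, $K$ is a model knot.

Telling the model knots apart is classical. The number $\Delta''(1)$ is $2$ for
the trefoils and $-2$ for $S$, so only the two trefoils remain to be compared.
By~\cite{Moser}, $S^3_{p/q}(T_\ell)$ is Seifert fibered over the orbifold
$S^2(2,3,p+6q)$, whereas $S^3_{p/q}(T_r)$ is reducible if $p=6q$ and is otherwise
Seifert fibered over $S^2(2,3,|p-6q|)$. Since $p+6q\geq7$, the first orbifold is
hyperbolic, so $S^3_{p/q}(T_\ell)$ is irreducible and determines its base
orbifold~\cite[Section~3]{Scott}. As $|p-6q|<p+6q$, the two manifolds differ.
Hence $K=K_0$.

The slope $r=0$ goes back to Gabai and needs no Floer homology. Here
$Y=S^3_0(K_0)$ is a torus bundle with $H_1(Y)=\Z$. A knot whose zero-surgery
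fibers over the circle is fibered~\cite[Corollary~8.19]{Gabai}, so $K$ is
fibered. The fundamental group of its capped-off fiber is the commutator
subgroup $V\cong\Z^2$ of $\pi_1(Y)$. So $K$ has genus one, and is a model knot.
A generator of $H_1(Y)$ determines the monodromy $\phi$ on $V$ and, together with
the orientation of $Y$, the intersection form $\omega$ on $V$. The other
generator gives $\phi^{-1}$ and $-\omega$. Thus the quadratic form
$v\mapsto\omega(v,\phi v)$ is an invariant of the oriented manifold $Y$, and it
changes sign with the orientation. For $S$ the monodromy has trace $3$, and the
form is indefinite. For the trefoils it has trace $1$, and the forms are
definite, with opposite signs because $S^3_0(T_\ell)\cong-S^3_0(T_r)$. Again
$K=K_0$.
\end{proof}

\end{document}
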